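\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}
\title{The projective reflection groups $G(r,p,q,n)$ with generalized involution models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which projective reflection groups $G(r,p,q,n)$ have a generalized involution model. This answers a question of Marberg, who treated $q=1$, and completes a partial classification by Caselli and Marberg. In the cases left open, where $q$ and $n\geq4$ are even, a model exists for $G(2,1,2,4)$, for $G(4,4,4,4)$, and for the groups with $\gcd(p,n)=2$ other than those with $4\mid n$, $4\mid q$ and $r/q$ odd. No other group in this range has one.
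\end{abstract}

\section{Introduction}

A \emph{Gelfand model} of a finite group $G$ is a complex representation that contains every irreducible representation exactly once. If $\nu$ is an automorphism of $G$ with $\nu^2=1$, then $G$ acts on
\[\cI_{G,\nu}=\{\omega\in G:\omega\,\nu(\omega)=1\}\qquad\text{by}\qquad g:\omega\mapsto g\,\omega\,\nu(g)^{-1}.\]
The orbits are the \emph{twisted classes}, and the stabilizers are the \emph{twisted centralizers}. Choose one element in each twisted class and a linear character of its twisted centralizer. If the induced representations add up to a Gelfand model, these characters form a \emph{generalized involution model}, or \emph{GIM}, with respect to $\nu$. The notion is due to Bump and Ginzburg \cite{BG}. For $\nu=1$ one speaks of an \emph{involution model}.

The first examples were the involution models of the symmetric groups \cite{IRS}. Baddeley \cite{B2} and Vinroot \cite{V} found the finite Coxeter groups with involution models; related classifications for Coxeter groups appear in \cite{MZ,Z}. Adin, Postnikov and Roichman \cite{APR} gave a Gelfand model of $G(r,1,n)$ that comes from a GIM, and Marberg \cite{M} classified the finite complex reflection groups with GIMs. In the infinite series these are the groups $G(r,p,n)$ with $\gcd(p,n)=1$, or with $n=2$ and $r/p$ odd.

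Question 5.1 of \cite{M} asks for the same classification for Caselli's \emph{projective reflection groups} \cite{C1}. For divisors $p,q$ of $r$ with $pq\mid rn$, the group $G(r,p,q,n)$ is the quotient of $G(r,p,n)$ by its scalar subgroup of order $q$. The closest earlier work is that of Caselli and Marberg \cite{CM}. They answered the question when $n=2$, when $q$ or $n$ is odd, and for most groups with $\gcd(p,n)>2$. Up to isomorphism this left three infinite families, with $q$ and $n\geq4$ even and $p\in\{1,2,4\}$, about which they made conjectures. We settle all three families and obtain the following theorem.

\begin{theorem*}
The group $G(r,p,q,n)$ has a generalized involution model if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\gcd(p,n)=1$, and $q$ or $n$ is odd.
\item[(ii)] $\gcd(p,n)=2$, $q$ is even, and at least one of $4\nmid n$, $4\nmid q$, $2q\mid r$ holds.
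\item[(iii)] $n=2$ and $r/(pq)$ is an odd integer.
\item[(iv)] $(r,p,q,n)$ is $(4,1,2,2)$, $(3,3,3,3)$, $(6,3,3,3)$, $(6,6,3,3)$, $(6,3,6,3)$, $(2,1,2,4)$ or $(4,4,4,4)$.
\end{enumerate}
\end{theorem*}

Setting $q=1$ recovers Marberg's theorem for the infinite series. What is new is the case where $q$ and $n\geq 4$ are even; we quote the other cases from \cite{CM}. The new models are all defined with respect to the inverse transpose automorphism, and our proofs use no computer calculations. For $r=2$ that automorphism is trivial, which gives the next statement.

\begin{corollary*}
Let $n\geq4$ be even. Then $W(D_n)/\{\pm1\}$ has an involution model, while $W(B_n)/\{\pm1\}$ has one only for $n=4$.
\end{corollary*}

For $W(D_n)$ and $W(B_n)$ themselves the situation is reversed: when $n\geq 4$ is even, the second has an involution model and the first does not \cite{B2}.

Our method is to split a model into weight spaces for the diagonal subgroup. Baddeley's passage from a model of a Weyl group to a model of $S_n$, also used in \cite{M}, is the case of the zero weight. Our constructions are guided by Caselli's Gelfand models \cite{C2,CF}, from which we also take the distinction between symmetric and antisymmetric elements. Those models are built on the involutions of the dual group $G(r,q,p,n)$, and are not given as GIMs.

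\section{Preliminaries}

\subsection{Projective Reflection Groups}

Let $e_1,\dots,e_n$ be the standard basis of $\ZZ_r^n$, and put $\one=\sum_ie_i$ and $\Delta(x)=\sum_ix_i$. We call multiples of $\one$ \emph{scalars}. For $\ell\mid r$ let $L(\ell)=\{x\in\ZZ_r^n:\ell\mid\Delta(x)\}$, and set
\[A=L(p)/\langle\tfrac rq\one\rangle,\qquad Y=L(q)/\langle\tfrac rp\one\rangle.\]
Then $G=G(r,p,q,n)$ is $A\rtimes S_n$, with product $(u,w)(u',w')=(u+wu',ww')$. The inverse transpose automorphism is $\tau(u,w)=(-u,w)$. With $\zeta=e^{2\pi\ii/r}$, the formula $y(u)=\zeta^{\sum y_iu_i}$ identifies $Y$ with the character group of $A$. We call its elements \emph{weights}. We use the same letter for a vector and for its class in $A$ or $Y$.

We need two known results. The first collects Theorems 1.3, 1.5 and 1.6 and Section 5 of \cite{CM}.

\begin{theorem}[Caselli, Marberg]\label{CM}\leavevmode
\begin{enumerate}
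\item[(a)] $G(r,p,q,2)$ has a GIM if and only if $p\equiv q\pmod 2$, or $r/(pq)$ is an odd integer, or $(r,p,q)=(4,1,2)$.
\item[(b)] Let $n\neq2$ and $e=\gcd(p,n)$. If $e=1$ and $q$ or $n$ is odd, then $G$ has a GIM. If $e=3$, then $G$ has a GIM exactly for the four tuples with $n=3$ in (iv) above. There is no GIM if $e=2$ and $q$ is odd, if $e\geq5$, or if $e=4$ and the congruences $r\equiv p\equiv q\equiv n\equiv4\pmod8$ fail.
\item[(c)] If $pq=p'q'$, $\gcd(p,n)=\gcd(p',n)$ and $\gcd(q,n)=\gcd(q',n)$, then there is an isomorphism $G(r,p,q,n)\to G(r,p',q',n)$ of the form $(u,w)\mapsto(u+j\frac{\Delta(u)}{p}\one,w)$ with $j\in\ZZ$. In particular it commutes with $\tau$.
\end{enumerate}
\end{theorem}

For $\chi\in\Irr(G)$ let $\iota_\nu(\chi)=|G|^{-1}\sum_g\chi(g\,\nu(g))$.

\begin{theorem}\label{BG}\leavevmode
\begin{enumerate}
\item[(a)] (Bump, Ginzburg \cite{BG}) One has $|\cI_{G,\nu}|=\sum_{\chi}\chi(1)$ if and only if $\iota_\nu(\chi)=1$ for all $\chi\in\Irr(G)$. In that case $\nu(g)$ is conjugate to $g^{-1}$ for all $g\in G$.
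\item[(b)] (Caselli \cite{C2}) These conditions hold for $G=G(r,p,q,n)$ and $\nu=\tau$ if $\gcd(p,n)\leq2$, and also if $\gcd(p,n)=4$ and $r\equiv p\equiv q\equiv n\equiv4\pmod 8$.
\end{enumerate}
\end{theorem}

Comparing dimensions shows that the conditions in (a) hold whenever $G$ has a GIM with respect to $\nu$.

\emph{From now until Section \ref{final}, we assume that $q$ and $n\geq4$ are even and that $p\in\{1,2,4\}$.} In particular $r$ is even.

\subsection{Twisted Classes}

We count the identity as an involution. For an involution $\pi\in S_n$, let $k$ be its number of $2$-cycles and $f=n-2k$ its number of fixed points. Unless we say otherwise, $\pi$ is $\pi_k=(1\;2)\cdots(2k-1\;2k)$. Its centralizer is $C(\pi)=W_k\times S_f$, where $W_k=S_2\wr S_k$. For a vector $x$ put
\[d_i(x)=x_{2i-1}-x_{2i}\quad(1\leq i\leq k),\qquad v(x)=x_2+x_4+\dots+x_{2k}.\]
Let $\eps(x)\in\ZZ_2^f$ be the reduction modulo $2$ of the entries of $x$ at the fixed points of $\pi$. For $\eps\in\ZZ_2^f$ we write $|\eps|$ for its number of ones and $\bar\eps$ for its complement.

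The set $\cI_{G,\tau}$ consists of the pairs $\omega=(x,\pi)$ with $\pi^2=1$ and $x$ in the fixed subgroup $A^\pi$. An element $(u,w)$ sends $\omega$ to $((1+\pi')u+wx,\pi')$, where $\pi'=w\pi w^{-1}$. Put
\[X_\pi=A^\pi/(1+\pi)A,\qquad Y_\pi=Y^\pi/(1+\pi)Y,\qquad A_\pi=\{u\in A:(1+\pi)u=0\}.\]
The twisted classes over the conjugacy class of $\pi$ correspond to the $C(\pi)$-orbits on $X_\pi$. The twisted centralizer of $\omega$ is
\[H_\omega=\{(u,w):w\in C(\pi),\ (1+\pi)u+wx=x\text{ in }A\}.\]
It meets $A$ in $A_\pi$. Its image $K_\omega$ in $S_n$ is the stabilizer in $C(\pi)$ of the class $[x]\in X_\pi$.

An element of $A^\pi$ or $Y^\pi$ is represented either by a \emph{symmetric} vector, with $\pi x=x$, or by an \emph{antisymmetric} one, with $\pi x=x+\frac r2\one$. The latter requires $f=0$. Two antisymmetric vectors differ by a symmetric one. So $X_\pi$ and $Y_\pi$ can be read off from the next lemma after factoring out scalars.

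\begin{lemma}\label{classes}
Let $x\in L(\ell)$ be symmetric, where $\ell=1$ or $\ell$ is an even divisor of $r$. Then $x\in(1+\pi)L(\ell)$ if and only if $\eps(x)=0$ and, when $\ell$ is even, the following hold:
\begin{enumerate}
\item[(a)] if $r/\ell$ is even, then $2\ell\mid\Delta(x)$;
\item[(b)] if $r/\ell$ is odd and $f=0$, then $\ell\mid v(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We can write $x=(1+\pi)u$ with $u\in\ZZ_r^n$ exactly when $\eps(x)=0$, and then $\Delta(x)=2\Delta(u)$. This settles the case $\ell=1$ and the case where $r/\ell$ is even. Let $r/\ell$ be odd. If $f=0$, then $\Delta(u)=v(x)$. If $f>0$, then $\Delta(u)$ is $0$ or $\ell/2$ modulo $\ell$, and we may add $r/2\equiv\ell/2$ to $u$ at a fixed point.
\end{proof}

When $f=0$ we write $J=(\frac r2(e_2+e_4+\dots+e_n),\pi)$. This element is in $\cI_{G,\tau}$ whenever it is in $G$.

\subsection{Models and Weight Spaces}

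Let $S_y$ be the stabilizer in $S_n$ of $y\in Y$, and let $S_y^\circ$ be the Young subgroup fixing a vector that represents $y$. The remaining elements of $S_y$ add a nonzero scalar to this vector; we call them \emph{shifts}. There are none if $p=1$. By Clifford theory, a $G$-module $M$ is a Gelfand model if and only if each weight space $M_y$ is a Gelfand model of $S_y$. A Gelfand model is unchanged by tensoring with a linear character. Hence odd permutations and shifts then have trace zero on $M_y$.

A \emph{piece} is a module $\Ind_{H_\omega}^G\lambda$, where $\omega=(x,\pi)\in\cI_{G,\tau}$ and $\lambda$ is linear. The annihilator of $A_\pi$ in $Y$ is $(1+\pi)Y$. So the weights extending $\lambda|_{A_\pi}$ form a $K_\omega$-stable coset $c$ of $(1+\pi)Y$, which we call the \emph{coset} of the piece.

\begin{lemma}\label{lines}
The piece is a direct sum of lines, indexed by the $S_n$-conjugates of the triples $(\pi,[x],y)$ with $y\in c$. These lines are permuted by $S_n$ in the same way as their indices. On the line $(\pi,[x],y)$ the group $A$ acts by $y$, and $w\in K_\omega\cap S_y$ acts by
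\begin{equation}\label{action}
\lambda(u,w)\,y(u)^{-1},\qquad\text{for any $u$ with }(u,w)\in H_\omega.
\end{equation}
\end{lemma}

\begin{proof}
Induce first to $AH_\omega=A\rtimes K_\omega$. The result restricts to $A$ as $\Ind_{A_\pi}^A\lambda=\bigoplus_{y\in c}y$. The line of weight $y$ is spanned by the projection of the generating vector. This projection commutes with $(u,w)$ when $w\in S_y$, which gives \eqref{action}. Now induce to $G$.
\end{proof}

\begin{lemma}\label{cosets}
Let $c$ be a coset of $(1+\pi)Y$.
\begin{enumerate}
\item[(a)] The $d_i$ are constant on $c$. So is $\eps$, up to complement if $r/p$ is odd.
\item[(b)] If $c$ is $W_k$-stable, then the $d_i$ have a common value $d\in\{0,r/2\}$.
\item[(c)] If $r/q$ is odd and $f>0$, then $c$ is determined by the $d_i$ and $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is clear. Part (b) follows, since $W_k$ permutes the $d_i$ and changes their signs. Part (c) follows from Lemma \ref{classes}.
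\end{proof}

The last lemma of this section is a form of a familiar fact about products of three Schur functions; compare \cite{S}.

\begin{lemma}\label{three}
Let $S_y=S_y^\circ$. Suppose the stabilizer in $S_y$ of a line in $M_y$ is $K'\times S_I\times S_{I'}$. Here $I,I'$ are disjoint nonempty sets whose union is a proper subset of a level set of $y$, and $K'$ fixes $I\cup I'$ pointwise. Assume the translates of the line span their direct sum. Then $M_y$ is not multiplicity-free.
\end{lemma}

\begin{proof}
Let $a=|I|$ and $b=|I'|$. We induce in stages and tensor with $\sgn$ if necessary. It then suffices to find a multiplicity in $s_\mu s_{(a)}s_{(b)}$ and in $s_\mu s_{(a)}s_{(1^b)}$ for every partition $\mu\neq\varnothing$. For the first, add $a+b-1$ boxes to the first row of $\mu$ and one box to the first column. For the second, add $a$ boxes to the first row and $b$ to the first column. The resulting partitions have multiplicities
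\[\langle s_{(a+b-1)}s_{(1)},s_{(a)}s_{(b)}\rangle=2\qquad\text{and}\qquad\langle s_{(a)}s_{(1^b)},s_{(a)}s_{(1^b)}\rangle=2.\qedhere\]
\end{proof}

\section{Constructions}

\subsection{Gelfand Models for the Groups $S_y$}

Let $p=2$, so that $S_y^\circ$ has index at most $2$ in $S_y$. Let $\theta_y:S_y\to\{\pm1\}$ have kernel $S_y^\circ$. For $w\in C(\pi)$, let $\sgn_\pi(w)$ be the sign of the restriction of $w$ to the points moved by $\pi$. By \cite{IRS}, the characters $\sgn_\pi$ form an involution model of $S_n$, and hence of every Young subgroup. The next lemma is a small case of Baddeley's construction for wreath products \cite{B1}.

\begin{lemma}\label{stab}
Let an $S_y$-module be a direct sum of lines, one for each involution $\pi\in S_y$, permuted by conjugation. It is a Gelfand model if the following hold for some $j\in\{0,1\}$:
\begin{enumerate}
\item[(a)] If $\pi\in S_y^\circ$, then its centralizer in $S_y$ acts on its line by $\sgn_\pi\theta_y^j$.
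\item[(b)] If $\pi$ is a shift, then its centralizer in $S_y^\circ$ acts trivially on its line, and $\pi$ acts by $-(-1)^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $j=0$ and that shifts exist. Then $S_y=(T\times T)\rtimes\langle\sigma\rangle$, where $T$ is a product of symmetric groups and $\sigma$ exchanges the factors. Let $U$ be the model of $T$ just described. We have $\sgn_\pi(\sigma)=1$ for $\pi=(\rho,\rho)$. So the lines in (a) span $U\otimes U$, with $\sigma$ exchanging the tensor factors. This module contains $\Ind(\alpha\otimes\beta)$ once for each pair $\alpha\neq\beta$ in $\Irr(T)$. It also contains once each extension $(\alpha\otimes\alpha)^+$ in which $\sigma$ exchanges the factors.

The involutive shifts are all conjugate to $\sigma$. So the lines in (b) span the module induced from the character $1\otimes(-1)$ of $\operatorname{diag}(T)\times\langle\sigma\rangle$. All representations of $T$ are real, so this module is the sum of the other extensions $(\alpha\otimes\alpha)^-$.
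\end{proof}

\subsection{Models for $G(r,2,q,n)$}

\begin{theorem}\label{exist}
Let $p=2$. Unless $4\mid n$, $4\mid q$ and $r/q$ is odd, $G$ has a GIM with respect to $\tau$.
\end{theorem}

\begin{proof}
The hypothesis leaves three cases:
\[\text{I. $r/q$ even;}\qquad\text{II. $r/q$ odd, $4\mid q$, $n\equiv2\ (\mathrm{mod}\ 4)$;}\qquad\text{III. $r\equiv2\ (\mathrm{mod}\ 4)$.}\]
We shall choose one piece for each twisted class. Their cosets will represent the $C(\pi)$-orbits on $Y_\pi$, and $K_\omega$ will be the full stabilizer in $C(\pi)$ of the coset. By Lemma \ref{lines}, each $M_y$ then has exactly one line for each involution in $S_y$. It will remain to check the signs in Lemma \ref{stab}. We first describe the pieces that we use.

\medskip\noindent\emph{Twists.} Conjugation by the diagonal element $e_1$ of $G(r,1,n)$ is an automorphism of $G$. It carries a piece for $(x,\pi)$ to a piece for $(x+(1+\pi)e_1,\pi)$ with the same coset. We call the new element and the new piece the \emph{twists} of the old ones. Twisting adds $2$ to $\Delta(x)$. It multiplies the scalar \eqref{action} by $y(e_1-we_1)^{-1}=\theta_y(w)$.

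\medskip\noindent\emph{Symmetric pieces.} Let $\eps\in\ZZ_2^f$ have $a=|\eps|$ even, and put $b=f-a$. Let $\omega_\eps=(x,\pi)$, where $x$ vanishes off the support of $\eps$. On the support, $x$ equals $1$ in Cases I and II, and $r/2$ in Case III. Then $H_{\omega_\eps}$ contains $A_\pi\rtimes K_0$, where $K_0=W_k\times S_a\times S_b$. If $y$ lies in a $K_0$-stable class of $Y_\pi$, then
\[\lambda_0(u,w)=y(u)\,\sgn_\pi(w)\]
is a linear character of $A_\pi\rtimes K_0$. When $K_{\omega_\eps}=K_0$ this gives a piece on whose lines $w$ acts by $\sgn_\pi(w)$. On the lines of its twist, $w$ acts by $\sgn_\pi(w)\theta_y(w)$.

These two actions differ only when $\pi\in S_y^\circ$ commutes with a shift in $S_y$. The shift then matches the fixed points and $2$-cycles of $\pi$ on which $y$ has value $t$ with those on which it has value $t+r/2$. So $k$ is even. Moreover $\Delta(y)=2\sum_{i\in D}y_i+nr/4$, where $D$ is a $\pi$-stable union of level sets containing one of each matched pair. If $4\mid r$, it follows that
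\begin{equation}\label{parity}
\Delta(y)/2\equiv|\eps(y)|/2+nr/8\pmod2.
\end{equation}

\medskip\noindent\emph{Antisymmetric pieces.} Let $f=0$, and in Case III assume that $k$ is even. Then $J\in G$. For $w\in W_k$, let $F$ be the set of $i$ such that $w$ maps some $2$-cycle onto $\{2i-1,2i\}$ reversing the order. An element $g=(u,w)$ of $G(r,p,n)$ represents an element of $H_J$ exactly when, for some multiple $s$ of $r/q$,
\[u_{2i-1}+u_{2i}=\begin{cases}s+r/2&(i\in F),\\ s&(i\notin F).\end{cases}\]
Then $\Delta(u)=ks+|F|r/2$. For an antisymmetric weight $y$, put $v=y_1+y_3+\dots+y_{n-1}$ and
\[\lambda_y(g)=\zeta^{vs}\,(-1)^{u_2+u_4+\dots+u_n}\,\ii^{|F|r/2}.\]
Let $g'=(u',w')$ have data $s',F'$. Then $gg'$ has data $s+s'$ and $F\mathbin{\triangle}wF'$. The exponent of $-1$ for $gg'$ exceeds the sum of those for $g$ and $g'$ by $|F|s'+\frac r2|F\cap wF'|$ modulo $2$. Hence
\begin{equation}\label{cocycle}
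\lambda_y(gg')=(-1)^{|F|s'}\lambda_y(g)\lambda_y(g').
\end{equation}
The sign is trivial in all three cases. In Case I the number $s'$ is even because $r/q$ is. In Case II the evenness of $\Delta(u')$ forces $s'$ to be even, and in Case III the evenness of $\Delta(u)$ forces $|F|$ to be even. For $w=1$ we have $\lambda_y(g)=y(u)$; in particular $\lambda_y$ is trivial on $\langle\frac rq\one\rangle$. So $\lambda_y$ is a linear character of $H_J$ extending $y|_{A_\pi}$. Since $ks$ is even, it depends only on the class of $y$ in $Y_\pi$.

The centralizer of $\pi$ in $S_y^\circ$ is generated by the exchanges $w$ of two $2$-cycles $i,i'$ that fix the vector $y$. If $w$ preserves the order, then $(0,w)\in H_J$ and $\lambda_y(0,w)=1$. If $w$ reverses the order, take $u=\frac r2(e_{2i}+e_{2i'})$; then $\lambda_y(u,w)=(-1)^{r/2}=y(u)$. So this centralizer acts trivially on the line of weight $y$. Finally $(0,\pi)\in H_J$, with $s=r/2$ and $|F|=k$. Thus
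\begin{equation}\label{pi}
\pi\text{ acts by }(-1)^v\,\ii^{kr/2},\quad\text{which is }(-1)^{\Delta(y)/2}\text{ if }4\mid r.
\end{equation}

\medskip\noindent\emph{Case I.} Put $\delta(y)=\Delta(y)/q\bmod2$. By Lemma \ref{classes}, the symmetric classes in $X_\pi$ are labelled by the pairs $(\eps,\Delta/2\bmod2)$ with $|\eps|$ even. Those in $Y_\pi$ are labelled by the pairs $(\eps,\delta)$. The two classes of $X_\pi$ with given $\eps$ are those of $\omega_\eps$ and its twist. All classes with this $\eps$, on either side, have stabilizer $K_0$. If $f=0$, each side also has two antisymmetric classes, fixed by $W_k$. They are given by $J$ and its twist, and by $\delta=0$ and $\delta=1$.

Give $J$ the coset with $\delta=1$ and its twist the coset with $\delta=0$. If $4\mid q$, give $\omega_\eps$ the coset $(\eps,0)$ and its twist the coset $(\eps,1)$. The scalar \eqref{pi} is then $1$, so Lemma \ref{stab} applies with $j=\delta(y)$.

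If $q\equiv2\pmod4$, then $\delta\equiv\Delta/2$. Give $\omega_\eps$ the coset $(\eps,|\eps|/2+nr/8)$ and its twist the other one. By \eqref{parity} the twisted pieces also act by $\sgn_\pi$. By \eqref{pi}, $\pi$ acts by $-1$ in both antisymmetric pieces. So Lemma \ref{stab} applies with $j=0$.

\medskip\noindent\emph{Case II.} Let $f>0$. The classes in $Y_\pi$ are labelled by $\eps$ alone. Those in $X_\pi$ are labelled by the pairs $(\eps,\Delta/2\bmod 2)$ modulo the relation $(\eps,i)\sim(\bar\eps,i+1)$. All stabilizers have the form $K_0$. Over each pair $\{\eps,\bar\eps\}$ lie the classes of $\omega_\eps$ and its twist. We give them the cosets labelled $\eps$ and $\bar\eps$, in an order chosen as follows.

If $k$ is odd, the order is immaterial. (If $a=b$, the two classes are conjugate, as are the two cosets, and we use only $\omega_\eps$.) If $k$ is even, then $f\equiv2\pmod4$. As $\Delta(y)/2$ is even, exactly one of the two cosets satisfies \eqref{parity}, and we give that one to $\omega_\eps$.

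If $f=0$, then $k$ is odd, and each side has one symmetric class and one antisymmetric class. We use $\lambda_0$ for the first and $(-1)^{|F|}\lambda_y$ for the second. The factor $(-1)^{|F|}$ is trivial on the exchanges considered above, and it makes $\pi$ act by $-1$. So Lemma \ref{stab} applies with $j=0$.

\medskip\noindent\emph{Case III.} Here $r/2$, $r/q$ and $q/2$ are odd. Let $f>0$. Both sides are labelled by the vectors $\eps$ with $|\eps|$ even, modulo complement. We give $\omega_\eps$ the coset with the same label. If $a\neq b$, both stabilizers are $K_0$ and we use $\lambda_0$.

If $a=b$, both stabilizers are $K_0\rtimes\langle w\rangle$, where $w$ is an involution that exchanges the two blocks of fixed points and fixes $1,\dots,2k$. The twisted centralizer is generated by its subgroup $A_\pi\rtimes K_0$ of index $2$ and
\[g=(u,w),\qquad u=\tfrac r2(e_2+e_4+\dots+e_{2k}+ke_n).\]
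For $w_0\in K_0$ we have $gw_0g^{-1}=(u-w_1u,w_1)$ with $w_1=ww_0w\in K_0$. Also $y(u-w_1u)=1$, since $w_1$ permutes the $2$-cycles and preserves the parity of $y$ on the fixed points. So $\lambda_0$ is $g$-invariant and extends to the twisted centralizer.

If $k$ is odd, take either extension. If $k$ is even, then $g^2=1$, and we take the extension with $\lambda(g)=(-1)^{k/2}$. Suppose a shift in $S_y$ commutes with $\pi$. Then $y$ is odd on exactly half of the $2$-cycles, so $y(u)=(-1)^{k/2}$. By \eqref{action} the shift acts by its value under $\sgn_\pi$.

Now let $f=0$. If $k$ is odd, each side has a single class, which is symmetric, and we use $\lambda_0$. If $k$ is even, each side has two symmetric classes, fixed by $W_k$ and distinguished by $v(\cdot)\bmod2$. We give $(0,\pi)$ the coset with $v(y)\equiv k/2$, and its twist the other one. As just noted, only the first coset has weights fixed by a shift commuting with $\pi$.

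Each side also has two antisymmetric classes. They are exchanged by $(1\;2)$ and have stabilizer $\{w:|F|\text{ even}\}$. The two classes in $Y_\pi$ give opposite signs in \eqref{pi}, and we give $J$ the one with sign $-1$. Again Lemma \ref{stab} applies with $j=0$.
\end{proof}

\subsection{Two Sporadic Groups}

We write $[4],[31],[22],[211],[1^4]$ for the irreducible characters of $S_4$. We record a linear character of $W_2$ by its values at $(1\;2)$ and $(1\;3)(2\;4)$. Let $\chi$ be the character $(-,-)$, so that $\Ind_{W_2}^{S_4}\chi=[211]$. Recall also that $\Ind_{S_2\times S_2}^{S_4}1=[4]+[31]+[22]$.

\begin{proposition}\label{sporadic}
The groups $G(2,1,2,4)$ and $G(4,4,4,4)$ have GIMs with respect to $\tau$.
\end{proposition}

\begin{proof}
For $G(2,1,2,4)$, the orbits of weights are represented by $0$, $\one$ and $z=(0,0,1,1)$. Let $\psi(u,w)=(-1)^{\Delta(u)}$. The table lists the seven twisted classes, a linear character for each, and its contributions to the weight spaces. Characters of $S_z=S_2\times S_2$ are recorded by their values at $(1\;2)$ and $(3\;4)$.
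\[\begin{array}{c|c|c|c|c}
\omega&\lambda(u,w)&M_0&M_\one&M_z\\\hline
(0,1)&\psi\,\sgn&&[1^4]&\\
(e_1,1)&1&[4]+[31]&&\\
(e_1+e_2,1)&\psi\chi&&[211]&\\
(0,\pi_1)&\sgn&[22]+[211]+[1^4]&&(-,-)\\
(e_4,\pi_1)&\psi&&[4]+[31]+[22]&(+,-)\\
(0,\pi_2)&z(u)&&&(+,+)\\
J&(-1)^{s+|F|}&&&(-,+)
\end{array}\]
Here $s$ and $F$ are as in the proof of Theorem \ref{exist}. The entries follow from \eqref{action}. In the fifth row, $(3\;4)$ lifts to $(e_1,(3\;4))$. In the last row, the two transpositions lift to $(e_1,(1\;2))$ and $(e_3,(3\;4))$, both with $s=0$. Each of the last three columns adds up to a Gelfand model.

For $G(4,4,4,4)$, the orbits of weights are represented by $0$, $z=(0,0,2,2)$ and $y=(0,0,1,3)$. Their stabilizers are $S_4$, $W_2$ and $\langle(1\;2)\rangle$. The twisted classes are those of $(0,1)$, $(0,\pi_1)$, $(0,\pi_2)$, $J$ and $(x,1)$, where $x=(1,3,0,0)$.

Give the first three the characters $\sgn$, $1$ and $\chi$ of $K_\omega$. At weight $0$ they give $[1^4]$, $[4]+[31]+[22]$ and $[211]$. At weight $z$ they give $(-,+)$, $(+,+)\oplus(+,-)$ and $(-,-)$. At weight $y$ they give just the trivial character. It remains to supply the two-dimensional irreducible representation at $z$ and the sign character at $y$.

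In $H_J$ we now have $s\equiv|F|\pmod 2$. Let $z'=(0,2,0,2)$, and multiply $\lambda_{z'}$ by $\ii$ on the elements with $|F|$ odd. By \eqref{cocycle} the result is a linear character. Multiply it also by $\chi$. The new piece has two lines at each conjugate of $z$, and no other weights. The central element $(1\;3)(2\;4)$ of $S_{z'}$ acts on the lines at $z'$ by $-1$, so they form the two-dimensional irreducible representation.

The twisted centralizer of $(x,1)$ is generated by $A_1=\{u:2u=0\}$, the commuting involutions $h_1=(x,(1\;2))$ and $h_2=(0,(3\;4))$, and $g=((0,1,3,0),(1\;3)(2\;4))$. We have $gh_1g^{-1}=h_2$ and $gh_2g^{-1}=(2,2,0,0)\,h_1$. The character $y|_{A_1}$ is $W_2$-invariant and kills $(2,2,0,0)$. Its extension with $h_1,h_2\mapsto-1$ is therefore $g$-invariant, and extends to the whole twisted centralizer. This piece has one line at each conjugate of $y$, and no other weights. On the line at $y$, the transposition $(1\;2)$ acts by $-1$.
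\end{proof}

\section{Automorphisms}

To rule out GIMs we must consider every involutive automorphism. The reduction to $\tau$ in \cite[Lemma 5.1]{M} needs all class-preserving automorphisms to be inner, and this can fail for $G(r,p,q,n)$ \cite{CM}. The following substitute covers the groups that remain.

\begin{proposition}\label{reduce}
Assume one of the following:
\begin{enumerate}
\item[(a)] $p=1$;
\item[(b)] $p=2$, $4\mid n$, $4\mid q$ and $r/q$ is odd;
\item[(c)] $p=4$, $r\equiv q\equiv n\equiv4\pmod8$ and $(r,n)\neq(4,4)$.
\end{enumerate}
If $G$ has a GIM, then it has one with respect to $\tau$, or $G=G(4,2,4,4)$ and it has an involution model.
\end{proposition}

\begin{proof}
Let the GIM be defined with respect to $\nu$. By Theorem \ref{BG}, the automorphism $\alpha=\nu\tau$ preserves conjugacy classes. So it preserves $A$ and induces an inner automorphism of $S_n$. After composing with an inner automorphism of $G$, it is trivial on $G/A$. It then sends each $(i\;i+1)$ to a conjugate of the form $(c_i(e_i-e_{i+1}),(i\;i+1))$. Choose $t\in\ZZ_r^n$ with $t_i-t_{i+1}=c_i$. We obtain
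\[\alpha=\Ad(g)\Ad(t)\beta\qquad(g\in G),\]
where $\beta$ fixes $S_n$ pointwise. On $A$, the map $\beta$ commutes with $S_n$ and preserves every $S_n$-orbit.

A transposition $(i\;j)$ fixes $u\in A$ only if $u_i=u_j$. The element $\beta(pe_1)$ is conjugate to $pe_1$ and is fixed by the stabilizer of $1$, so it equals $pe_1$. Thus $\beta=1$ in case (a).

In the other cases $4\mid r$. The element $\beta(e_1-e_2)$ is some $e_i-e_j$ whose entries in positions $3,\dots,n$ are equal, so it is $\pm(e_1-e_2)$. The conjugates of $e_1-e_2$ generate $A$ together with $pe_1$, so the plus sign gives $\beta=1$. With the minus sign, $e_1+e_2-2e_3$ is conjugate to its negative modulo scalars. The multisets $\{1,1,-2,0,\dots,0\}$ and $\{-1,-1,2,0,\dots,0\}$ are then translates. Comparing the most frequent entries shows that this is impossible for $n\geq8$, and that it forces $r=4$ for $n=4$. In that case $G=G(4,2,4,4)$ and $\beta=\tau$, since $2e_1=-2e_1$.

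Next we remove $t$. If $p=1$, then $\Ad(t)$ is inner. Otherwise let $y$ have $n/2$ entries $0$ and $n/2$ entries $r/2$. The irreducible character induced from $y\otimes1$ on $A\rtimes S_y$ is fixed by $\alpha$ and by $\tau$, and hence by $\Ad(t)$. But $\Ad(t)$ multiplies $y\otimes1$ by a character with value $(-1)^{\Delta(t)}$ on shifts. So $\Delta(t)$ is even, and $\Ad(t)$ is inner if $p=2$. If $p=4$, replacing $\nu$ by $\Ad(e_1)^{-1}\nu\Ad(e_1)$ replaces $t$ by $t-2e_1$. So we may again assume that $\Ad(t)$ is inner.

We now have $\nu=\Ad(h)\nu_0$ with $h\in G$, where $\nu_0=\tau$, or else $\nu_0=1$ and $G=G(4,2,4,4)$. We finish as in \cite[Lemma 5.1]{M}. The element $z=h\,\nu_0(h)$ is central, and $g\,\nu(g)=(gh)\,\nu_0(gh)\,z^{-1}$ for all $g\in G$. If $\nu_0=\tau$, then $\iota_\nu=\iota_\tau=1$ on $\Irr(G)$, so $z$ acts trivially in every irreducible representation and $z=1$. If $\nu_0=1$, then $z=1$ because $G(4,2,4,4)$ has trivial center. Hence $\omega\mapsto\omega h$ is an isomorphism of $G$-sets $\cI_{G,\nu}\to\cI_{G,\nu_0}$.
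\end{proof}

\section{Classification}

In each of the next three proofs, $M$ is the Gelfand model afforded by a hypothetical GIM. By Proposition \ref{reduce} we may take this GIM with respect to $\tau$, apart from one extra case for $G(4,2,4,4)$.

\subsection{The Case $p=1$}

\begin{proposition}\label{p1}
If $(r,n)\neq(2,4)$, then $G(r,1,q,n)$ has no GIM.
\end{proposition}

\begin{proof}
Suppose $r>2$. Consider the piece of $\omega=(e_1,1)$, for which $K_\omega=S_{n-1}$, and let $y+2Y$ be its coset. The entries $y_2,\dots,y_n$ have the same parity. So does $y_1$, since $n$ and $\Delta(y)$ are even. Hence the coset is $S_n$-stable. Adding $2(e_1-e_2)$ if necessary, we may assume that $y$ is not constant. The piece contributes to $M_y$ the restriction of $\Ind_{S_{n-1}}^{S_n}$ of the trivial or the sign character. As $S_y$ is intransitive, this is not multiplicity-free.

Suppose $r=2$ and $n\geq8$. Take $\omega=(e_5,\pi_2)$, for which $K_\omega=W_2\times S_1\times S_{n-5}$. On its coset $d_1=d_2=d$, and $\eps$ is constant on the last $n-5$ points. Since $\Delta$ is even, $\eps$ is constant, say with value $a$. By Lemma \ref{cosets} the coset contains $(a,a+d,a,a+d,a,\dots,a)$. This contradicts Lemma \ref{three}, with $I=\{5\}$ and $I'=\{6,\dots,n\}$.

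Suppose $r=2$ and $n=6$. Let $m_i$ be the dimension of $M_y$ when $y$ has $i$ ones, so that
\[(m_0,m_2,m_4,m_6)=(76,20,20,76).\]
For $k<3$ the twisted classes are labelled $(k;a,b)$, where $\{a,b\}=\{|\eps|,f-|\eps|\}$. The group $K_\omega$ contains $W_k\times S_a\times S_b$, and it exchanges the two blocks if $a=b$. So a stable coset is given by $d$ and by the values of $\eps$ on the blocks, subject to $\Delta$ being even. For $k=3$ there are two twisted classes, both with $K_\omega=W_3$, and two stable cosets, both with $d=0$. Counting lines by Lemma \ref{lines}, each piece contributes one of the following vectors, or its reverse, to $(m_0,m_2,m_4,m_6)$.
\[\begin{array}{l|l@{\qquad}l|l}
(0;0,6)&(1,0,0,0)&(1;0,4)&(15,1,0,0)\\
(0;1,5)&(6,0,0,0)&(1;1,3)&(60,4,0,0)\text{ or }(0,8,0,0)\\
(0;3,3)&(10,0,0,0)&(1;2,2)&(45,3,0,0)\\
(0;2,4)&(15,0,0,0)\text{ or }(0,1,0,0)&(2;0,2),\ (2;1,1)&(45,6,3,0)\text{ or }(0,12,0,0)\\
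k=3\text{ (twice)}&(15,0,3,0)&&
\end{array}\]
The classes with a single option contribute $107$ to $m_0+m_6=152$. So exactly one class with $k=2$ takes its first option, and the other three classes with two options take their second. Since $m_0\equiv1\pmod{15}$, the classes $(0;0,6)$, $(0;1,5)$ and $(0;3,3)$ together contribute $1$ or $16$ to $m_0$.

Now compute $m_0+m_2$ modulo $4$. These three classes give $0$ or $1$, and so does $(0;2,4)$. The classes with $k=1$ give $0$, those with $k=2$ give $3$ in total, and those with $k=3$ give $3$ each. The sum is $1$, $2$ or $3$ modulo $4$, whereas $m_0+m_2=96$.
\end{proof}

\subsection{The Case $p=2$}

\begin{proposition}\label{p2}
If $4\mid n$, $4\mid q$ and $r/q$ is odd, then $G(r,2,q,n)$ has no GIM.
\end{proposition}

\begin{proof}
By Lemma \ref{classes}, the symmetric classes in $X_\pi$ are labelled by $\eps$ modulo complement, together with $\Delta/2\bmod2$. On the other hand, $\eps$ itself is constant on each coset of $(1+\pi)Y$.

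Suppose $n\geq8$. Take $\pi=\pi_2$ and a class with $|\eps|=f/2$. Then $K_\omega=W_2\times(S_{f/2}\wr S_2)$ is transitive on the fixed points. So on the coset of this piece, $\eps$ is a constant vector, say with entries $a\in\{0,1\}$. By Lemma \ref{cosets} the coset contains
\[y=(a,\,a+d,\,t,\,t+d,\,a+2,\,a,\dots,a),\]
where $t$ is chosen so that $\Delta(y)=0$. The value $a$ occurs more often than $a+r/2$, so $S_y$ contains no shifts. The entry $a+2$ prevents $K_\omega\cap S_y$ from exchanging the two blocks of fixed points. This contradicts Lemma \ref{three}, where $I$ and $I'$ are the two blocks with the point $5$ removed.

Suppose $n=4$ and the model is taken with respect to $\tau$. The weights $y=(1,-1,0,0)$ and $y'=(0,2,-1,-1)$ both have stabilizer $\langle(3\;4)\rangle$, so they need four lines in total. For $\pi=1$, every $K_\omega$ is transitive, so all weights in the coset have constant parity. For $f=0$, every $K_\omega$ equals $W_2$, and neither $y$ nor $y'$ satisfies Lemma \ref{cosets}(b).

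Only the two pieces with $k=1$ remain. For them $K_\omega=C(\pi)$, so each coset has a \emph{type} $(d,a)$, where $a$ is the common parity at the two fixed points. A line of weight $y$ or $y'$ must have $\pi=(3\;4)$ or $(1\;2)$. These two choices require the types $(0,1)$ and $(2,0)$ for $y$, and $(0,0)$ and $(2,1)$ for $y'$. The four types are distinct, so we get at most two lines, a contradiction.

It remains to exclude an involution model of $G(4,2,4,4)$. Lemma \ref{lines} and the discussion before it hold for $\nu=1$, with $1+\pi$ and $1-\pi$ interchanged. The classes of involutions with $\pi=1$ are those of $0$, $2e_1$ and $z=(2,2,0,0)$. Their pieces have $1$, $4$ and $3$ lines. The first two pieces have weights fixed by $S_3$, so each lies in $M_0$ or in $M_\one$.

A $3$-cycle fixes one line in each of these two pieces and no other line. Since $\dim M_0=\dim M_\one=10\equiv1\pmod3$, the two pieces have different weights. Let $c\in\{0,\one\}$ be the weight of the piece of $2e_1$, and let $w=(1\;2)$. Regarding $z$ also as a weight, we must have
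\[\operatorname{tr}(w\mid M_c)-\operatorname{tr}(w\mid M_{c+z})=0-0=0.\]
The pieces of $0$, $2e_1$ and $z$ contribute $0$, $\pm2$ and an element of $\{0,\pm1\}$ to this difference. We get a contradiction by showing that the other pieces contribute $0$.

Any other line fixed by $w$ belongs to an involution $(x,\pi)$ with $\pi\in\{(1\;2),(3\;4),(1\;2)(3\;4)\}$. For these $\pi$ we have $z\in(1-\pi)Y$, so a coset contains both of $c$ and $c+z$ or neither. Let $(u,w)$ centralize $(x,\pi)$, so that
\[(1-\pi)u=(x_1-x_2)(e_1-e_2)\quad\text{modulo scalars}.\]
By \eqref{action} it suffices to show that $z(u)=1$, where $z(u)=(-1)^{u_1-u_2}=(-1)^{u_3-u_4}$. If $\pi$ exchanges $3$ and $4$, then $u_3-u_4=u_4-u_3$, so $u_3-u_4$ is even. If $\pi=(1\;2)$, then $u_1-u_2=x_1-x_2$. This is even because $(1+\pi)x$ is a scalar, so that $x_1+x_2=2x_3$.
\end{proof}

\subsection{The Case $p=4$}

Here $r\equiv q\equiv n\equiv4\pmod8$, and we put $m=n/2$. We first apply Lemma \ref{classes}. If $f>0$, then $X_\pi$ is the set of $\eps$ with $|\eps|$ even, modulo complement. If $f=0$, then $X_\pi$ and $Y_\pi$ each have one symmetric and one antisymmetric class. The two twisted classes with $f=0$ are thus those of $(0,\pi)$ and $J$, and both have $K_\omega=W_m$.

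The piece of the identity has an $S_n$-stable coset, which by Lemma \ref{cosets} must be $2Y$. For every $y\in2Y$, it contributes to $M_y$ the restriction of one fixed character $1$ or $\sgn$ of $S_n$.

The obstruction in this case is that the sign required in Lemma \ref{stab}(b) is not available.

\begin{lemma}\label{plus}
Let $f=0$. If the coset of a piece of $(0,\pi)$ or $J$ contains an antisymmetric weight $y$, then $\pi$ acts trivially on the corresponding line.
\end{lemma}

\begin{proof}
For $(0,\pi)$ we have $W_m\subset H_\omega$, and $\pi$ is a product of an even number of conjugate transpositions of $W_m$. So $\lambda(0,\pi)=1$.

For $J$, put $j_i=(\frac r2e_{2i},(2i-1\;2i))$ and $\kappa=\frac r4(e_2+e_4+\dots+e_n)$. Then $j_i\kappa\in H_J$, since $r/2+mr/4\equiv0\pmod4$. The order-preserving exchange of the $2$-cycles $i$ and $i'$ also lies in $H_J$, and it commutes with $\kappa$. The commutator of $j_i\kappa$ with this exchange is $j_ij_{i'}^{-1}$. Moreover $\lambda(j_{i'}^2)=(-1)^{r/2}=1$. Hence $\lambda(j_ij_{i'})=1$, and $\lambda(J)=\lambda(j_1\cdots j_m)=1$. By \eqref{action}, $\pi$ acts by $(-1)^{v(y)}$. This is $1$, since $2v(y)=\Delta(y)$ is divisible by $4$.
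\end{proof}

\begin{proposition}\label{p4}
If $r\equiv q\equiv n\equiv4\pmod8$ and $(r,n)\neq(4,4)$, then $G(r,4,q,n)$ has no GIM.
\end{proposition}

\begin{proof}
Suppose $n\geq12$, so that $m'=m/2$ is odd and at least $3$. Let $y_i=ir/2$, and let $g=g_1g_2$ with $g_1=(1\;2\cdots m)$ and $g_2=(m+1\cdots n)$. Then $S_y\cong S_m\wr S_2$ and $g$ is a shift, so $g$ has trace zero on $M_y$. We compute this trace modulo $m'$.

A line fixed by $g$ has $\pi$ commuting with $g$. So $\pi$ is one of $1$, $g_1^{m'}$, $g_2^{m'}$ and $\sigma=g^{m'}$, or else $\pi$ exchanges the two cycles of $g$. The subgroup $\langle g_1^2\rangle$ of $S_y$ has order $m'$ and commutes with $g$. It acts freely on the involutions that exchange the cycles. Their lines therefore contribute $m'$ times an algebraic integer. We treat the other involutions in turn.

\medskip\noindent\emph{The involution $\pi=1$.} The piece of the identity contributes $1$, since $g$ is even. Any other class in $X_1$ fixed by $g$ is constant or alternating on each cycle, and so has $|\eps|=m$. Suppose such a class has a line of weight $y$. Its coset is then $2Y$, so $\lambda$ is a character of $K_\omega=S_m\wr S_2$. On $K_0=S_m\times S_m$ it restricts to $1$ or $\sgn$.

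Write $x=\eps+2t$, viewing $\eps$ as a vector of zeros and ones. Then $w\in K_0$ lifts to $(t-wt,w)\in H_\omega$. By \eqref{action}, $w$ acts by $\lambda(w)$ on each line whose weight vector it fixes. Now take $y'=\frac r2(e_1+e_2+e_3+e_4)\in2Y$, so that $S_{y'}=S_4\times S_{n-4}$. The classes whose two blocks split $\{1,2,3,4\}$ as $4+0$ form one $S_{y'}$-orbit, and those that split it as $3+1$ form another. No stabilizer in these orbits exchanges the blocks. So both orbits contribute the same linear character to $M_{y'}$, which is impossible. The total for $\pi=1$ is therefore $1$.

\medskip\noindent\emph{The involutions $\pi=g_i^{m'}$.} Here $k=m'$ and $f=m$. An alternating $\eps$ has $|\eps|=m'$ odd, so the only class fixed by $g$ is $0$. If it has a line of weight $y$, then its coset has $d=r/2$ and constant $\eps$. After conjugating $\pi$ to $\pi_{m'}$, the coset contains
\[y''=(\underbrace{0,\tfrac r2,\dots,0,\tfrac r2}_{m},\ \tfrac r2,\ \underbrace{0,\dots,0}_{m-1}).\]
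We have $S_{y''}=S_{m'+m-1}\times S_{m'+1}$. The line has stabilizer $S_{m'}\times S_{m-1}$, with $S_{m'}$ embedded diagonally. Every linear character of this stabilizer extends to $S_{y''}$. Up to a linear character, $M_{y''}$ therefore contains
\[\sum_{\mu\vdash m'}s_\mu s_{(m-1)}\otimes s_\mu s_{(1)}.\]
The terms $\mu=(m')$ and $\mu=(m'-1,1)$ both contain $s_{(m'+m-2,1)}\otimes s_{(m',1)}$, which is impossible. So these involutions contribute nothing.

\medskip\noindent\emph{The involution $\pi=\sigma$.} The weight $y$ is antisymmetric for $\sigma$. Each line of this kind has stabilizer $\operatorname{diag}(S_m)\times\langle\sigma\rangle$, and $\sigma$ acts trivially on it by Lemma \ref{plus}. If $\operatorname{diag}(S_m)$ also acted trivially, the induced module would contain both $1$ and $\sgn$. One of these already comes from the piece of the identity. So $\operatorname{diag}(S_m)$ acts by its sign character, and hence there is at most one such line. The element $g=\sigma g^{m'+1}$ acts trivially on it, because $g^{m'+1}$ has odd order.

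\medskip
The trace is thus $1$ or $2$ plus $m'$ times an algebraic integer. It cannot vanish, since $m'\geq3$.

Now suppose $n=4$, so that $r\geq12$. The weight $(1,-1,0,0)$ needs two lines. By Lemma \ref{cosets}, at most one comes from the piece with $\pi=1$ and $|\eps|=2$, and at most one from the piece with $k=1$. No other piece contributes. So the first of these pieces does not have coset $2Y$, and the second has coset $(1+\pi)Y$. Since $\dim M_0=10=1+6+3$, exactly one of the two pieces with $f=0$ contains the weight $0$. The other has the antisymmetric coset.

Let the character of the piece of $(0,(1\;2))$ have values $a$ and $b$ at $(1\;2)$ and $(3\;4)$. The weight $(4,4,-4,-4)$ has stabilizer $S_2\times S_2$. There this piece contributes the characters $(a,b)$ and $(b,a)$, so $a\neq b$. At $z=(0,0,\frac r2,\frac r2)$ the same piece therefore contributes the two-dimensional irreducible representation of $S_z=W_2$.

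The antisymmetric piece contributes to $M_z$ a module induced from the normal Klein four-subgroup of $S_4$. By Lemma \ref{plus}, the inducing character is trivial at $(1\;3)(2\;4)$. If it is nontrivial at $(1\;2)(3\;4)$, we get the two-dimensional representation again. Otherwise we get $1+\sgn$, which overlaps the piece of the identity. Both are impossible.
\end{proof}

\subsection{Proof of the Main Theorem}\label{final}

We now allow arbitrary parameters $r,p,q,n$.

\begin{proof}[Proof of the theorem]
Put $e=\gcd(p,n)$. Theorem \ref{CM}(a),(b) gives the result except when $q$ and $n\geq4$ are even and either $e\leq2$, or $e=4$ and $r\equiv p\equiv q\equiv n\equiv4\pmod8$. In these remaining cases $e\mid q$.

Let $q'=pq/e$. Since $p/e$ is coprime to $n/e$ and $pq\mid rn$, we have $q'\mid r$ and $\gcd(q',n)=\gcd(q,n)$. By Theorem \ref{CM}(c), $G\cong G(r,e,q',n)$ by a map commuting with $\tau$. If $4\mid n$, then $p/e$ is odd, so $q$ and $q'$ contain the same power of $2$. If $(r,e,q',n)$ is $(2,1,2,4)$ or $(4,4,4,4)$, then $(p,q)=(e,q')$. So the conditions in the theorem are unchanged, and we may assume $p=e$.

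For $p=1$ the result follows from Propositions \ref{sporadic} and \ref{p1}. For $p=2$ it follows from Theorem \ref{exist} and Proposition \ref{p2}. For $p=4$ it follows from Propositions \ref{sporadic} and \ref{p4}.
\end{proof}

The corollary in the introduction is the case of $G(2,2,2,n)$ and $G(2,1,2,n)$. Our method depends on the diagonal subgroup $A$, and we have not treated the exceptional reflection groups. For these, \cite{M} shows that only $G_{23}$ has a GIM.

\begin{question}
Which quotients of the exceptional groups $G_4,\dots,G_{37}$ by nontrivial scalar subgroups have generalized involution models?
\end{question}

\end{document}
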